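\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Intervals below quasi-Coxeter elements]{The homotopy type of intervals\\ below quasi-Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy type of the interval below every quasi-Coxeter element in the absolute order of a finite irreducible Coxeter group.
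The interval is homotopy Cohen--Macaulay with exactly one exception, the class $E_8(a_8)$, for which its proper part is a wedge of one $4$-sphere and $591\,250$ spheres of dimension $6$.
This disproves the EL-shellability conjecture of Cainelli, Paolini, and Zaccaria.
To treat the nine classes that they left open, we compare each interval with an affine variety built from reflection factorizations.
For eight classes this variety is an affine space, and for $E_8(a_8)$ it is the cone over the Grassmannian $\Gr(2,5)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite irreducible Coxeter group of rank $n$.
An element $w\in W$ is called quasi-Coxeter if it is a product of $n$ reflections that generate $W$.
The interval $[1,w]$ in the absolute order generalizes the noncrossing partition lattice, which is obtained when $w$ is a Coxeter element and is EL-shellable by a theorem of Athanasiadis, Brady, and Watt \cite{ABW}.

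Cainelli, Paolini, and Zaccaria proved that $[1,w]$ is EL-shellable for all quasi-Coxeter elements outside types $E_7$ and $E_8$, and conjectured that this restriction can be removed \cite[Theorem~1.1 and Conjecture~1.2]{CPZ}.
Their computations also cover the classes $E_7(a_1)$, $E_7(a_2)$, and $E_8(a_1)$, in the notation of \cite{Carter}.
Nine conjugacy classes were left open:
\[
E_7(a_3),\ E_7(a_4),\quad E_8(a_2),\ \dots,\ E_8(a_8).
\]
Our first result shows that the conjecture is false.

\begin{theorem}\label{thm:counterexample}
If $w$ belongs to the class $E_8(a_8)$, then the order complex of the open interval $(1,w)$ is homotopy equivalent to
\[
S^4\vee\bigvee_{591\,250}S^6 .
\]
Hence $[1,w]$ is not Cohen--Macaulay over any field. In particular, it is neither shellable nor EL-shellable.
\end{theorem}

Our second result shows that the topological consequence of the conjecture holds for every other class.

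\begin{theorem}\label{thm:main}
Let $w$ be a quasi-Coxeter element of a finite irreducible Coxeter group of rank $n$.
Then $[1,w]$ is homotopy Cohen--Macaulay if and only if $w$ does not belong to the class $E_8(a_8)$.
In that case, $(1,w)$ is homotopy equivalent to a wedge of $|\mu(1,w)|$ spheres of dimension $n-2$.
\end{theorem}

We do not construct shellings for the eight new Cohen--Macaulay classes, and whether these are EL-shellable remains open.

Both theorems come from a geometric statement.
The Hurwitz action on the reduced reflection factorizations of $w$ defines a branched cover $Y_w$ of the space of centered configurations of $n$ points in $\C$.
We show that the order complex of $(1,w)$ has the same low-dimensional homotopy groups as the link of the origin in $Y_w$, provided that the smaller intervals are Cohen--Macaulay (Proposition~\ref{prop:link}).
We then identify $Y_w$.

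\begin{theorem}\label{thm:varieties}
If $w$ belongs to one of the classes $E_7(a_2)$, $E_7(a_3)$, $E_7(a_4)$, $E_8(a_2),\dots,E_8(a_7)$, then $Y_w\cong\C^{n-1}$, with the weights listed in Table~\ref{tab:classes}.
If $w$ belongs to $E_8(a_8)$, then $Y_w$ is the affine cone over the Pl\"ucker embedding of $\Gr(2,5)$.
\end{theorem}

For a Coxeter element, the cover $Y_w$ is the Lyashko--Looijenga map, and our description of its points follows Bessis \cite{Bessis}.
In that setting, Ripoll related its ramification to submaximal factorizations \cite{Ripoll}, and Douvropoulos studied its fibers over rotationally symmetric configurations \cite{Dou}. We use both ideas.
For proper quasi-Coxeter elements, such covers appear in Dubrovin's problem of constructing algebraic Frobenius manifolds \cite{Dubrovin}; see \cite{FVW} for an account of the known examples.
Douvropoulos, Lewis, and Morales proposed that these manifolds should explain the numbers of reduced factorizations \cite[Section~6]{DLM}.
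Our argument runs in the opposite direction, and recovers the geometry from the enumeration.
The only computer calculations on which it relies are those of \cite{CPZ}.

Section~\ref{sec:prelim} collects the results that we quote.
In Section~\ref{sec:variety}, we construct $Y_w$ and relate it to the interval $[1,w]$.
Theorem~\ref{thm:counterexample} is proved in Section~\ref{sec:order-six}.
In Section~\ref{sec:remaining}, we treat the other classes and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:varieties}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The absolute order}
We write $\ell$ for the reflection length on $W$, so that $x\le y$ means $\ell(x)+\ell(x^{-1}y)=\ell(y)$.
A factorization $x=x_1\cdots x_k$ is \emph{reduced} if its factors are nontrivial and their lengths add up to $\ell(x)$.
The set of reduced factorizations of $x$ into reflections is denoted by $\Red(x)$.
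If $w$ is quasi-Coxeter and $x\le w$, then $x$ is a quasi-Coxeter element of its parabolic closure, and the Hurwitz action of the braid group on $\Red(x)$ is transitive \cite[Theorem~1.1 and Corollary~6.11]{BGRW}.

Let $V_x$ be the image of $x-1$ in the complexified reflection representation, and let $(\cdot,\cdot)$ be the invariant symmetric bilinear form.
We have $\ell(x)=\dim V_x$, and the reflection $s_r$ in a root $r$ lies below $x$ if and only if $r\in V_x$ \cite{Carter}.
In types $E_7$ and $E_8$, roots are normalized by $(r,r)=2$.

\subsection{Cohen--Macaulay posets}
For $x\ne1$, let $\Delta_x$ be the order complex of $(1,x)$.
It has dimension $\ell(x)-2$, and we call it \emph{spherical} if it is homotopy equivalent to a wedge of spheres of that dimension.
The empty complex is regarded as $S^{-1}$.
Every subinterval of $[1,w]$ is isomorphic to $[1,x]$ for some $x\le w$.
Thus $[1,w]$ is \emph{homotopy Cohen--Macaulay} exactly when $\Delta_x$ is spherical for all $1<x\le w$.
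EL-shellability implies shellability, which implies the homotopy Cohen--Macaulay property \cite{Bjorner}.

\subsection{The classes of types \texorpdfstring{$E_7$ and $E_8$}{E7 and E8}}
Let $n=\ell(w)$, let $N_k$ be the number of reduced factorizations of $w$ with $k$ factors, and set $N=N_n=|\Red(w)|$.
The zeta polynomial of $[1,w]$ is
\begin{equation}\label{eq:zeta}
Z(m)=\sum_{k=1}^nN_k\binom mk=z_nm^n+z_{n-1}m^{n-1}+\cdots .
\end{equation}
We define
\[
\sigma(w)=n-1+\frac{z_{n-1}}{z_n}.
\]
Table~\ref{tab:classes} lists the characteristic polynomials from \cite{Carter} and the coefficients $z_n$, $z_{n-1}$ from \cite[Section~5.4]{CPZ}.
Here $\Phi_k$ is the $k$-th cyclotomic polynomial.
The other quasi-Coxeter classes of these types are $E_7$, $E_7(a_1)$, $E_8$, and $E_8(a_1)$, with characteristic polynomials $\Phi_2\Phi_{18}$, $\Phi_2\Phi_{14}$, $\Phi_{30}$, and $\Phi_{24}$.
In both types, an element without nonzero fixed vectors is determined up to conjugacy by its characteristic polynomial.
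For $E_8(a_8)$ we need the whole zeta polynomial:
\begin{equation}\label{eq:zeta-a8}
\begin{split}
Z(m)={}&10935m^8-58320m^7+134136m^6-172530m^5\\
&+134055m^4-62910m^3+16500m^2-1865m .
\end{split}
\end{equation}
It gives $Z'(1)=31$ and $\mu(1,w)=Z(-1)=591\,251$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|l|r|r|r|r|l}
\hline
class & char.\ pol. & $h$ & $z_n$ & $-z_{n-1}$ & $\sigma(w)$ & $h\cdot{}$weights of $Y_w$\\
\hline
$E_7(a_2)$ & $\Phi_2\Phi_6\Phi_{12}$ & $12$ & $2592/7$ & $1296$ & $5/2$ & $2,3,4,6,7,8$\\
$E_7(a_3)$ & $\Phi_2\Phi_6\Phi_{10}$ & $30$ & $28125/56$ & $1875$ & $34/15$ & $6,8,10,12,14,18$\\
$E_7(a_4)$ & $\Phi_2\Phi_6^3$ & $6$ & $729$ & $2916$ & $2$ & $2,2,2,2,2,2$\\
\hline
$E_8(a_2)$ & $\Phi_{20}$ & $20$ & $125000/63$ & $25000/3$ & $14/5$ & $2,4,6,8,10,12,14$\\
$E_8(a_3)$ & $\Phi_{12}^2$ & $12$ & $2592$ & $11232$ & $8/3$ & $2,2,2,6,6,6,8$\\
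$E_8(a_4)$ & $\Phi_6\Phi_{18}$ & $18$ & $177147/64$ & $98415/8$ & $23/9$ & $2,4,6,6,8,8,12$\\
$E_8(a_5)$ & $\Phi_{15}$ & $15$ & $421875/128$ & $478125/32$ & $37/15$ & $2,3,4,5,6,8,9$\\
$E_8(a_6)$ & $\Phi_{10}^2$ & $10$ & $78125/16$ & $46875/2$ & $11/5$ & $2,2,2,4,4,4,4$\\
$E_8(a_7)$ & $\Phi_6^2\Phi_{12}$ & $12$ & $5184$ & $25056$ & $13/6$ & $2,3,3,4,4,4,6$\\
$E_8(a_8)$ & $\Phi_6^4$ & $6$ & $10935$ & $58320$ & $5/3$ & (singular)\\
\hline
\end{tabular}
\medskip
\caption{The classes studied in this paper. The order of $w$ is $h$. The last column is part of Theorem~\ref{thm:varieties}.}
\label{tab:classes}
\end{table}

\subsection{Polarized varieties and graded rings}
Let $M$ be a normal complex projective variety of dimension $d$ with an ample line bundle $H$.
Its \emph{sectional genus} $g$ is defined by
\[
2g-2=(K_M+(d-1)H)\cdot H^{d-1}.
\]

\begin{theorem}\label{thm:polarized}
Let $(M,H)$ be as above.
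\begin{enumerate}[(i)]
\item If $g=0$, then $h^0(M,H)=d+H^d$ (\cite{Horing}; see also \cite[Corollary~6.1]{Andreatta}). If in addition $H^d=1$, then $(M,H)\cong(\PP^d,\mathcal O(1))$ \cite[(1.1)]{Fujita}.
\item If $M$ is smooth and $g=1$, then either $M$ is a $\PP^{d-1}$-bundle over an elliptic curve, or $K_M=-(d-1)H$ \cite[(12.3)]{Fujita}. In the second case, if $d=6$ and $H^6=5$, then $M\cong\Gr(2,5)$ and $H$ is the Pl\"ucker line bundle \cite[(8.11)]{Fujita}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Hochster}]\label{thm:hochster}
Let $R$ be a finitely generated nonnegatively graded domain with $R_0=\C$.
If the module of $\C$-derivations of $R$ is free, then $R$ is a polynomial ring.
\end{theorem}

\section{Factorization varieties}\label{sec:variety}

In this section, $w$ is any element of length $n\ge1$ lying below a quasi-Coxeter element.

\subsection{Construction}
A \emph{configuration} is a multiset $u$ of $n$ points of $\C$.
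Configurations form an affine space, whose coordinates are the elementary symmetric functions $e_1,\dots,e_n$.
Suppose that $u$ has distinct points $u_1,\dots,u_k$, with multiplicities $n_1,\dots,n_k$.
A \emph{monodromy datum} on $u$ is a homomorphism
\[
\rho\colon\pi_1(\C\setminus u,-i\infty)\to W
\]
that sends the large counterclockwise loop to $w$ and a meridian of $u_j$ to an element of length $n_j$.
A choice of disjoint paths from the base point to the $u_j$ identifies these data with the reduced factorizations $w=w_1\cdots w_k$ such that $\ell(w_j)=n_j$.

Over the configurations of $n$ distinct points, the pairs $(u,\rho)$ form a connected covering of degree $N$, whose monodromy is the Hurwitz action.
By the Riemann existence theorem, it extends uniquely to a finite morphism from a normal affine variety $\hY_w$ to the space of all configurations.

Near a configuration $u$ as above, the local fundamental group of the complement of the discriminant is the product of the braid groups on $n_1,\dots,n_k$ strands.
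By Hurwitz transitivity, its orbits on $\Red(w)$ are the sets $\Red(w_1)\times\dots\times\Red(w_k)$.
Therefore the points of $\hY_w$ are exactly the pairs $(u,\rho)$, and there are isomorphisms of analytic germs
\begin{equation}\label{eq:local}
\bigl(\hY_w,(u,\rho)\bigr)\cong(\hY_{w_1},0)\times\dots\times(\hY_{w_k},0).
\end{equation}
Here $0$ denotes the unique point over the configuration concentrated at the origin.

Let $Y_w\subseteq\hY_w$ be the locus $e_1=0$, so that translation gives $\hY_w\cong Y_w\times\C$.
We write $\pi=(e_2,\dots,e_n)\colon Y_w\to\C^{n-1}$.
A full rotation of the plane conjugates $\rho$ by $w^{\pm1}$.
Hence, whenever $h\geq 1$ and $w^h$ acts on $V_w$ as $\pm1$, there is an algebraic action of $\C^*$ on $\hY_w$ in which $\tau$ multiplies the configuration by $\tau^h$.
A function or differential form has \emph{weight} $q$ if pullback by $\tau$ multiplies it by $\tau^{hq}$; this does not depend on $h$.
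The function $e_j$ has weight $j$, and all nonconstant homogeneous regular functions have positive weight.
In particular, $Y_w$ is smooth at $0$ if and only if it is an affine space.

\subsection{The link of the origin}
Let $n\ge2$, and let $L_w=(Y_w\setminus\{0\})/\R_{>0}$.
We identify it with the compact semialgebraic set $\{\max_j|u_j|=1\}\subseteq Y_w$.
A point of $L_w$ whose configuration lies on the imaginary axis is given by a reduced factorization $w=w_1\cdots w_k$ with $k\ge2$, together with the $k-1$ gaps between consecutive points, up to scaling.
When a gap shrinks to zero, the two adjacent factors are multiplied.
Using the gaps as barycentric coordinates, we identify the set of these points with $\Delta_w$.

\begin{proposition}\label{prop:link}
If $\Delta_x$ is spherical for all $1<x<w$, then the pair $(L_w,\Delta_w)$ is $(n-2)$-connected.
\end{proposition}

\begin{proof}
As in the Fox--Neuwirth decomposition \cite{FN}, let $L^k\subseteq L_w$ be the closed subset where the configuration has at most $k$ distinct real parts.
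Then $L^1=\Delta_w$ and $L^n=L_w$.

Fix $k\ge2$.
A point of $L^k\setminus L^{k-1}$ determines a reduced factorization $w=w_1\cdots w_k$, with one factor for each vertical line.
The remaining data are the centers of mass on the $k$ lines and, on the $j$-th line, a point of the open cone over $\Delta_{w_j}$.
After centering and rescaling the real parts, the centers of mass range over a copy of $\R^{2k-3}$.
So $L^k\setminus L^{k-1}$ is the disjoint union of the open cones over the joins
\[
S^{2k-4}*\Delta_{w_1}*\dots*\Delta_{w_k}.
\]
By hypothesis, each join is homotopy equivalent to a wedge of spheres of dimension $2k-4+\sum_j(\ell(w_j)-1)=n+k-4$.

The complements in $L^k$ of the closed truncated cones form a neighborhood basis of $L^{k-1}$, and the inclusions among them are homotopy equivalences.
Since the semialgebraic pair $(L^k,L^{k-1})$ is triangulable, there is also a basis of neighborhoods that deformation retract onto $L^{k-1}$.
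Interleaving the two bases shows that $L^{k-1}$ includes into each neighborhood of the first kind as a homotopy equivalence.
Thus, up to homotopy, $L^k$ is obtained from $L^{k-1}$ by attaching cones over the joins above, that is, cells of dimension $n+k-3\ge n-1$.
\end{proof}

\begin{corollary}\label{cor:smooth-CM}
If $Y_w$ is smooth, then $Y_x$ is smooth for every $1<x\le w$, and $[1,w]$ is homotopy Cohen--Macaulay.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:local}.
Hence $L_x$ is a sphere of dimension $2\ell(x)-3$.
By Proposition~\ref{prop:link} and induction on $\ell(x)$, the complex $\Delta_x$ is $(\ell(x)-3)$-connected, and so it is spherical.
\end{proof}

\subsection{The canonical class}
Let $D$ be a $\C^*$-invariant Weil divisor on $Y_w$.
Then $\pi_*D$ is the divisor of a homogeneous rational function on $\C^{n-1}$, and we define $\deg D$ as the weight of that function divided by $N$.
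Nonzero effective divisors have positive degree.
Taking norms shows that the divisor of a rational function of weight $q$ has degree $q$.

\begin{lemma}\label{lem:canonical}
If $\omega$ is a nonzero rational $(n-1)$-form of weight $q$ on $Y_w$, then $\deg\dv(\omega)=q-\sigma(w)$.
\end{lemma}

\begin{proof}
It suffices to consider $\omega=de_2\wedge\dots\wedge de_n$.
Its weight is $q=\binom{n+1}2-1$, and its divisor is the ramification divisor of $\pi$.
The discriminant is irreducible of weight $n(n-1)$, and a general point on it has $N_{n-1}/(n-1)$ preimages.
Therefore
\[
\deg\dv(\omega)=n(n-1)-\frac{nN_{n-1}}N .
\]
By \eqref{eq:zeta}, we have $z_{n-1}/z_n=nN_{n-1}/N-\binom n2$, and the formula follows.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $f_1,\dots,f_{n-1}$ be homogeneous regular functions on $Y_w$ whose differentials are linearly independent at some smooth point.
If their weights add up to $\sigma(w)$, then $\C[Y_w]=\C[f_1,\dots,f_{n-1}]$.
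\end{corollary}

\begin{proof}
The divisor of $df_1\wedge\dots\wedge df_{n-1}$ is effective of degree $0$, hence zero.
So the $df_i$ trivialize the cotangent bundle of the smooth locus.
As $Y_w$ is normal, its module of derivations is free, and $Y_w$ is smooth by Theorem~\ref{thm:hochster}.
The $df_i$ are now independent at $0$, so the $f_i$ generate $\C[Y_w]$ by the graded Nakayama lemma.
\end{proof}

\section{The classes \texorpdfstring{$E_7(a_4)$ and $E_8(a_8)$}{E7(a4) and E8(a8)}}\label{sec:order-six}

In this section, $w$ belongs to $E_7(a_4)$ or $E_8(a_8)$.
Then $w^3=-1$, and we use the action of $\C^*$ with $h=3$.

\begin{lemma}\label{lem:free}
The group $\C^*$ acts freely on $Y_w\setminus\{0\}$.
\end{lemma}

\begin{proof}
Consider the $w$-invariant bilinear form $\beta(v,v')=((1-w)^{-1}v,v')$, which satisfies $\beta(v,v')+\beta(v',v)=(v,v')$.
For every root $r$, the element $s_rw$ fixes $(1-w)^{-1}r$.
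Hence $\beta(r,r')=0$ whenever $s_r$ precedes $s_{r'}$ in an element of $\Red(w)$.
We also have
\[
\beta(r,r)=1,\qquad\beta(wr,r)=-1,\qquad\beta(r,wr)=1+(r,wr).
\]
In the class $E_8(a_8)$, the identity $w+w^{-1}=1$ gives $(r,wr)=1$.
In the class $E_7(a_4)$, the element $-w$ is of type $3A_2$ in a parabolic subgroup of type $E_6$.
So $\ker(w+1)$ is spanned by a minuscule weight $\nu$, with $(\nu,\nu)=3/2$, and $(r,wr)=1-(r,\nu)^2\in\{0,1\}$.
Since $w^3=-1$, in both cases
\begin{equation}\label{eq:crossing}
\beta(w^ir,w^jr)\ne0\quad\text{for all roots $r$ and all $i,j\in\Z$.}
\end{equation}

Suppose that $\tau\ne1$ fixes $(u,\rho)\ne0$.
Then $\tau=e^{i\alpha/3}$ with $\alpha\in\R\setminus6\pi\Z$.
Choose a point of $u$ of maximal modulus, and reach it by following a large circle and then moving radially inward.
Let $x$ be the corresponding monodromy, so that $1<x<w$.
Additional turns along the circle conjugate $x$ by powers of $w$.

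If $\alpha\notin2\pi\Z$, the rotation by $\alpha$ takes our point to a different point of $u$, whose monodromy along a radial path is $w^jxw^{-j}$ for some $j$.
The two paths can be chosen disjoint, so $x$ and $w^jxw^{-j}$ are two factors of one reduced factorization of $w$.
For a root $r\in V_x$, the reflections $s_r$ and $s_{w^jr}$ then occur in different positions of an element of $\Red(w)$.
This contradicts \eqref{eq:crossing}.

If $\alpha\in2\pi\Z$, then $x$ commutes with $w^j$ for some $j$ prime to $3$, and hence with $w$.
So $V_x$ is stable under $(1-w)^{-1}$.
As $\beta(V_x,V_{x^{-1}w})=0$, the spaces $V_x$ and $V_{x^{-1}w}$ are orthogonal.
The reflections below $x$ and below $x^{-1}w$ generate $W$, so this contradicts the irreducibility of $W$.
\end{proof}

By Lemma~\ref{lem:free}, $Y_w\setminus\{0\}$ is a principal $\C^*$-bundle over the normal projective variety $M=\operatorname{Proj}\C[Y_w]$, of dimension $n-2$.
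Let $H$ be the associated ample line bundle, so that $H^0(M,kH)$ is the space of functions of weight $k/3$.

\begin{lemma}\label{lem:invariants}
We have
\[
H^{n-2}=\frac{z_n}{3^{n-1}},\qquad K_M\cdot H^{n-3}=-3\sigma(w)\,H^{n-2},\qquad\chi(M)=\frac{Z'(1)-1}3,
\]
where $\chi$ is the topological Euler characteristic.
\end{lemma}

\begin{proof}
The ring $\C[Y_w]$ is a module of rank $N=n!\,z_n$ over a polynomial ring with generators of degrees $6,9,\dots,3n$.
Comparing the leading terms of the Hilbert series gives the first formula.

Let $D$ be a Weil divisor on $M$, and let $\widetilde D$ be the cone over it.
By the projection formula, $D\cdot H^{n-3}$ is a fixed multiple of $\deg\widetilde D$.
The case $D=H$ shows that the factor is $3H^{n-2}$.
The cone over a canonical divisor of $M$ is the divisor of a rational $(n-1)$-form of weight $0$, so the second formula follows from Lemma~\ref{lem:canonical}.

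Finally, consider the locus in $M$ where the configuration has exactly $k\ge2$ distinct points.
Numbering these points gives a $k!$-fold covering of the locus.
By Lemma~\ref{lem:free}, this covering space is also an $(N_k/3)$-fold covering of the moduli space $\mathcal M_{0,k+1}$, whose Euler characteristic is $(-1)^k(k-2)!$.
Thus
\[
3\chi(M)=\sum_{k\ge2}\frac{(-1)^kN_k}{k(k-1)}=Z'(1)-1,
\]
where the last equality is obtained by differentiating \eqref{eq:zeta}.
\end{proof}

\begin{proposition}\label{prop:order-six}
For the class $E_7(a_4)$, the variety $Y_w$ is $\C^6$, with all weights equal to $1/3$.
For the class $E_8(a_8)$, all coatoms of $[1,w]$ are of class $E_7(a_4)$, and $Y_w$ is the affine cone over $\Gr(2,5)$.
\end{proposition}

\begin{proof}
For $E_7(a_4)$, Lemma~\ref{lem:invariants} gives $H^5=1$ and $K_M\cdot H^4=-6$.
The sectional genus is $0$, so $(M,H)\cong(\PP^5,\mathcal O(1))$ by Theorem~\ref{thm:polarized}(i).

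Now let $w$ be in $E_8(a_8)$.
Then $(1-w)^{-1}=w$, so each coatom $s_rw$ fixes the root $wr$ and is a quasi-Coxeter element of type $E_7$.
It agrees with $w$ on a hyperplane, so its characteristic polynomial is divisible by $\Phi_6^3$, and its class is $E_7(a_4)$.
By the first part, Corollary~\ref{cor:smooth-CM}, and \eqref{eq:local}, the variety $Y_w\setminus\{0\}$ is smooth.
Hence $M$ is smooth.

Lemma~\ref{lem:invariants} gives $H^6=5$, $K_M\cdot H^5=-25$, and $\chi(M)=10$.
So the sectional genus is $1$, and $M$ is not a projective bundle over an elliptic curve.
We conclude by Theorem~\ref{thm:polarized}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
By Proposition~\ref{prop:order-six}, $L_w$ is the circle bundle over $\Gr(2,5)$ whose Euler class generates $H^2(\Gr(2,5);\Z)$.
In particular, it is simply connected.
The even Betti numbers of $\Gr(2,5)$ are $1,1,2,2,2,1,1$.
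By the Pieri rule, multiplication by the Euler class is an isomorphism over $\Z$ from degrees $0$, $4$, $6$, and $10$.
It is split injective from degree $2$ and surjective from degree $8$.
The Gysin sequence then shows that $H_j(L_w;\Z)$ is $\Z$ for $j=0,4,9,13$, and is zero otherwise.

The complexes $\Delta_x$ with $1<x<w$ are spherical, by Proposition~\ref{prop:order-six} and Corollary~\ref{cor:smooth-CM}.
So $(L_w,\Delta_w)$ is $6$-connected by Proposition~\ref{prop:link}.
It follows that $\Delta_w$ is $3$-connected, with $H_4(\Delta_w)=\Z$ and $H_5(\Delta_w)=0$.
Since $\dim\Delta_w=6$, the group $H_6(\Delta_w)$ is free, of rank $\mu(1,w)-1=591\,250$.

Hence $\Delta_w$ is homotopy equivalent to a $4$-sphere with $591\,250$ cells of dimension $6$ attached.
The composite $S^4\to\Delta_w\to L_w$ is an isomorphism on homology in degrees at most $8$, and therefore on $\pi_5$.
So all the attaching maps are null-homotopic.
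\end{proof}

\begin{remark}
The identification of $M$ can be checked against the whole of \eqref{eq:zeta-a8}.
With $t=3(m-1)$, that formula becomes
\[
Z(m)/m=5t^7+25t^6+57t^5+75t^4+60t^3+30t^2+10t+1,
\]
and $5,25,57,75,60,30,10$ are the degrees of the Chern classes of $\Gr(2,5)$.
\end{remark}

\section{The remaining classes}\label{sec:remaining}

For the other classes in Table~\ref{tab:classes}, we construct functions on $Y_w$ to which Corollary~\ref{cor:criterion} applies.

\subsection{Functions from a Riemann--Hilbert problem}
The construction in this subsection is a version of the isomonodromic description of semisimple Frobenius manifolds \cite{Dubrovin}.
We include proofs because we need it on all of $\hY_w$, including the points over the discriminant.

Let $V=V_w$, let $h$ be the order of $w$, and let $^*$ denote the adjoint with respect to the bilinear form.
Write $w|_V=e^{2\pi i\Theta}$, where the eigenvalues of $\Theta$ lie in $(0,1)$.
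We call these eigenvalues the \emph{exponents} of $w$.
Note that $\Theta^*=1-\Theta$.

For $y=(u,\rho)\in\hY_w$, consider the multivalued holomorphic functions $\psi\colon\C\setminus u\to V$ with monodromy $\rho$.
Write the local monodromy of a branch at $u_j$ as $e^{2\pi i\Theta_j}$, where the eigenvalues of $\Theta_j$ lie in $[0,1)$.
We require $(z-u_j)^{-\Theta_j}\psi$ to be holomorphic at $u_j$, which means that $\psi$ is bounded there.
We also require $z^{-\Theta}\psi$ to be holomorphic at $\infty$.
These conditions define a vector bundle $\mathcal E_y$ on $\PP^1$.

\begin{lemma}\label{lem:frame}
The bundle $\mathcal E_y$ is trivial.
Its unique frame $\Psi=\Psi_y(z)$ of the form $z^\Theta(1+O(1/z))$ at infinity depends holomorphically on $y\in\hY_w$.
\end{lemma}

\begin{proof}
The degree of $\mathcal E_y$ is $\tr\Theta-\sum_j\tr\Theta_j=n/2-\sum_jn_j/2=0$.
Let $\|\cdot\|$ be the $W$-invariant Hermitian norm.
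If $\psi$ is a section of $\mathcal E_y(-\infty)$, then $\|\psi\|^2$ is single-valued, extends to a subharmonic function on $\C$, and tends to $0$ at infinity.
So $\psi=0$, and $\mathcal E_y$ is trivial by the Birkhoff--Grothendieck theorem.

Away from the discriminant, the bundles $\mathcal E_y$ form a holomorphic family, so $\Psi_y$ is holomorphic in $y$ there.
By normality, it remains to prove continuity.
Let $y_k\to y$, and fix a large circle enclosing all the configurations.
By the maximum principle, a bound for $\Psi_{y_k}$ on the circle bounds $\Psi_{y_k}$ inside it and $z^{-\Theta}\Psi_{y_k}$ outside it.
If the maxima on the circle were unbounded, then dividing by them and applying Montel's theorem would produce a nonzero section of $\mathcal E_y(-\infty)$.
So they are bounded, and every subsequential limit equals $\Psi_y$ by uniqueness.
\end{proof}

Write $\Psi'=\partial\Psi/\partial z$.
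The matrices $\Psi^*\Psi$ and $\Psi^*\Psi'$ are single-valued and are $o(|z-u_j|^{-1})$ at each $u_j$, so they are entire.
Since $z^{\Theta^*}z^\Theta=z$, their behavior at infinity gives
\begin{equation}\label{eq:U}
\Psi^*\Psi=z-U,\qquad\Psi^*\Psi'=\Theta,
\end{equation}
for a self-adjoint matrix $U=U(y)$ that is holomorphic on $\hY_w$.
Taking determinants, we see that the multiset of eigenvalues of $U$ is $u$.
Rescaling $z$ and using the uniqueness of $\Psi$, we obtain
\begin{equation}\label{eq:scaling}
U(\tau y)=\Lambda^*U(y)\Lambda=\tau^h\Lambda^{-1}U(y)\Lambda,\qquad\text{where }\Lambda=\tau^{h\Theta}.
\end{equation}
For eigenvectors $v,v'$ of $\Theta$ with exponents $\theta,\theta'$, define
\[
f(v,v')=\frac{(v,Uv')}{\theta+\theta'},
\]
and extend $f$ bilinearly.
By \eqref{eq:scaling}, $f(v,v')$ is homogeneous of weight $\theta+\theta'$, and hence it is a regular function on $\hY_w$.

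\begin{lemma}\label{lem:differential}
Away from the discriminant, let $P_i=(\epsilon_i,\cdot)\epsilon_i$ be the spectral projection of $U$ for the eigenvalue $u_i$. Then
\[
df(v,v')=\sum_{i=1}^n(v,P_iv')\,du_i=\sum_{i=1}^n(v,\epsilon_i)(v',\epsilon_i)\,du_i .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the matrix $\Psi^{-1}\Psi'=(z-U)^{-1}\Theta$ has residue $P_i\Theta$ at $u_i$.
Near $u_j$, the frame $\Psi$ is the product of $(z-u_j)^{\Theta_j}$ and an invertible holomorphic matrix.
So $\Psi^{-1}\partial_{u_i}\Psi$ has only one pole, a simple pole at $u_i$ with residue $-P_i\Theta$.
It vanishes at infinity, and therefore equals $-P_i\Theta/(z-u_i)$.
Multiplying by $z-U$ gives $\Psi^*\partial_{u_i}\Psi=-P_i\Theta$.
Hence $\partial_{u_i}U=P_i\Theta+\Theta^*P_i$, which is the claim.
\end{proof}

If $\theta+\theta'\ne1$, then $(v,v')=0$.
In that case, Lemma~\ref{lem:differential} shows that $f(v,v')$ is invariant under translations, so it is the pullback of a function on $Y_w$.

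\subsection{Symmetric configurations}

\begin{proposition}\label{prop:symmetric}
Let $w$ belong to $E_7(a_2)$, $E_7(a_3)$, $E_8(a_2)$, or $E_8(a_5)$.
For each weight listed in Table~\ref{tab:classes}, choose any nonzero eigenvectors $v,v'$ whose exponents add up to that weight.
Then the resulting $n-1$ functions $f(v,v')$ freely generate $\C[Y_w]$.
\end{proposition}

\begin{proof}
We use the following data, where $p$ is a prime power that is coprime to both $h$ and $N=n!\,z_n$.
\[
\begin{array}{l|l|l|c}
\text{class}&h\cdot\text{exponents}&N&p\\\hline
E_7(a_2)&1,2,5,6,7,10,11&2^9\cdot3^6\cdot5&7\\
E_7(a_3)&3,5,9,15,21,25,27&2\cdot3^4\cdot5^6&7\\
E_8(a_2)&1,3,7,9,11,13,17,19&2^{10}\cdot5^7&7\\
E_8(a_5)&1,2,4,7,8,11,13,14&3^5\cdot5^7\cdot7&8
\end{array}
\]
In each case, the listed weights are sums of two exponents, and they add up to $\sigma(w)$.
After multiplication by $h$, they are pairwise distinct modulo $p$.

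Let $u$ consist of the $p$-th roots of unity, together with $0$ in the case of $E_8(a_2)$.
The subgroup $\mu_p\subset\C^*$ acts on the $N$ points of $Y_w$ over $u$, so it fixes one of them, say $y$.
By \eqref{eq:scaling}, for a generator $\tau$ of $\mu_p$, the matrix $\Lambda$ cyclically permutes the $p$ eigenlines of $U(y)$ with nonzero eigenvalue.
Thus, for a nonzero eigenvector $v$ of $\Theta$, the corresponding $p$ coordinates $(v,\epsilon_i)$ are all zero or all nonzero.
If they are all zero, then the class is $E_8(a_2)$ and $v$ spans the remaining eigenline.
Then $(v,v)\ne0$, which is impossible because $1/2$ is not an exponent of this class.

By Lemma~\ref{lem:differential}, the differentials of the chosen functions are nonzero at the smooth point $y$.
They transform by distinct characters of $\mu_p$, so they are linearly independent, and Corollary~\ref{cor:criterion} applies.
\end{proof}

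We use a superscript $x$ for the objects attached to an element $x$.
For $v,v'\in V_x$, let
\[
\langle v,v'\rangle=df^x(v,v')\big|_0\in T_0^*Y_x .
\]
The space $T_0^*Y_x$ is graded by weight, and this pairing adds exponents.

\begin{corollary}\label{cor:pairing}
Let $x$ be a quasi-Coxeter element of type $E_7$.
\begin{enumerate}[(i)]
\item If $x$ is in $E_7(a_2)$ or $E_7(a_3)$, and $v,v'$ are nonzero eigenvectors, then $\langle v,v'\rangle\ne0$ exactly when the sum of their exponents is a weight of $Y_x$.
\item If $x$ is in $E_7(a_4)$, and $A$ is the eigenspace of exponent $1/6$, then the pairing induces an isomorphism $\Sym^2A\to T_0^*Y_x$. It vanishes on all other pairs of eigenspaces.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:symmetric}.
In (ii), Proposition~\ref{prop:order-six} identifies $T_0^*Y_x$ with the six-dimensional space of functions of weight $1/3$.
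The map from $\Sym^2A$ is nonzero by Lemma~\ref{lem:differential}.
The centralizer of $x$ acts on $Y_x$ by conjugating monodromy data, and the map is equivariant by the uniqueness of $\Psi$.
This centralizer contains the centralizer of $-x$ in $W(E_6)$, which acts on $A$ as the Hessian reflection group $G_{25}$ (see \cite{Springer,LT}).
The symmetric square of the reflection representation of $G_{25}$ is irreducible, so the map is an isomorphism.
\end{proof}

\subsection{Coatoms of type \texorpdfstring{$E_7$}{E7}}
Four classes remain: $E_8(a_3)$, $E_8(a_4)$, $E_8(a_6)$, and $E_8(a_7)$.
We compute differentials at a point where seven points of the configuration collide.

\begin{lemma}\label{lem:coatoms}
The intervals of the classes $E_8(a_3)$, $E_8(a_4)$, $E_8(a_6)$, $E_8(a_7)$ have coatoms of class $E_7(a_2)$, $E_7(a_3)$, $E_7(a_3)$, $E_7(a_4)$, respectively.
\end{lemma}

\begin{proof}
We use two standard facts.
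Multiplication by a reflection lowers the multiplicity of an eigenvalue by at most one.
Also, if $v$ ranges over a nonzero orbit of an irreducible real reflection group, then $\sum_v(v,gv)$ is a positive multiple of $\tr g$, for every linear map $g$.

Let $w$ be in $E_8(a_3)$ or $E_8(a_6)$.
Then $\tr w\ge0$.
The quadratic form $(\lambda,w\lambda)$ is nonzero, so it does not vanish on all roots.
Hence $(\lambda,w\lambda)=1$ for some root $\lambda$.
Then $r=\lambda-w\lambda$ is a root, and the coatom $s_rw$ fixes $\lambda$, so it is a quasi-Coxeter element of type $E_7$.
Its characteristic polynomial is divisible by $\Phi_{12}$ or $\Phi_{10}$, respectively, which determines its class.

For the other two classes, fix a root $\lambda$ and a quasi-Coxeter element $x$ of its stabilizer $W(E_7)$.
For each of the $56$ minuscule weights $\nu$ of $E_7$, the vector $r=\nu+\lambda/2$ is a root, and $w=xs_r$ is a quasi-Coxeter element of $W(E_8)$ with
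\[
\tr w=\tr(x|_{V_x})+\tfrac12-(\nu,x\nu),\qquad(\nu,x\nu)\in\tfrac12+\Z .
\]
The quasi-Coxeter classes whose characteristic polynomial is divisible by $\Phi_6$ are $E_8(a_4)$, $E_8(a_7)$, and $E_8(a_8)$, with traces $1$, $2$, and $4$.

If $x$ is in $E_7(a_4)$, then $\tr(x|_{V_x})=2$, so we can choose $\nu$ with $(\nu,x\nu)>0$.
Then $\tr w\le2$, and $\Phi_6^2$ divides the characteristic polynomial of $w$.
So $w$ is in $E_8(a_7)$.

If $x$ is in $E_7(a_3)$, then $\tr(x|_{V_x})=1$, and $-x$ is a Coxeter element of a subsystem $A_4\times A_2\subset A_5\times A_2$ of $E_7$.
Twenty minuscule weights lie in the span of $A_5$, on which $x$ has trace $0$.
So one of them satisfies $(\nu,x\nu)>0$.
For this choice, $\tr w\le1$, and $w$ agrees with $x$ on the plane of $A_2$, where its characteristic polynomial is $\Phi_6$.
So $w$ is in $E_8(a_4)$.
\end{proof}

Let $w=xs_r$, where $x$ is a coatom as in Lemma~\ref{lem:coatoms}.
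Let $V^1$ be the span of the vectors $w^jr$, and let $V^0$ be its orthogonal complement.
Both spaces are stable under $w$ and $x$, and $w=x$ on $V^0\subseteq V_x$.
An eigenvector of $w$ or $x$ that is orthogonal to $r$ lies in $V^0$.
So $w$ and $x$ have simple spectrum on $V^1$.
These two spectra are disjoint: if $wv=\zeta v$ and $xv'=\zeta^{-1}v'$, then $(v,v')=(s_rv,v')$, so $(v,r)(v',r)=0$.
Thus the exponents occurring in $V^0$ are the common exponents of $w$ and $x$, counted with multiplicity.

Let $y_0\in\hY_w$ have a sevenfold point at $0$, with monodromy $x$ along the negative imaginary axis, and a simple point $u_8=1$.
By \eqref{eq:local}, a neighborhood of $y_0$ is identified with an open subset of $\hY_x\times\C$, which is smooth.
We restrict all differentials to the slice $Y_x\times\C$, whose cotangent space at $y_0$ is $T_0^*Y_x\oplus\C\,du_8$.

\begin{lemma}\label{lem:boundary}
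There are eigenvectors $b_s\in V^1$ of $w$ and nonzero eigenvectors $c_\theta\in V^1\cap V_x$ of $x$, one for each exponent $s$ or $\theta$ occurring in these spaces, with the following property.
Set $\bar b_s=\sum_\theta c_\theta/(s-\theta)$. Then, at $y_0$ and for all $a,a'\in V^0$,
\[
df(a,a')=\langle a,a'\rangle,\qquad df(a,b_s)=\langle a,\bar b_s\rangle,\qquad df(b_s,b_{s'})=\langle\bar b_s,\bar b_{s'}\rangle+du_8 .
\]
\end{lemma}

\begin{proof}
For $y$ near $y_0$, the matrix $\widetilde\Psi=\Psi^x\oplus1$ on $V_x\oplus V_x^\perp$ is a frame of $\mathcal E_y$ over the disc $|z|<1/2$.
So $G=\Psi^{-1}\widetilde\Psi$ is invertible and holomorphic in $(y,z)$.
By \eqref{eq:U},
\begin{align}
(z-U^x)\oplus1&=G^*(z-U)G,\label{eq:gauge1}\\
\Theta^x\oplus0&=G^*\Theta G+\bigl((z-U^x)\oplus1\bigr)G^{-1}G'.\label{eq:gauge2}
\end{align}
Write $G|_{V_x}=\sum_jG_jz^j$, and let $J\colon V_x\to V$ be the value of $G_0$ at $y_0$.
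At $y_0$ we have $U^x=0$.
Setting $z=0$ in \eqref{eq:gauge1} and \eqref{eq:gauge2} gives $UJ=0$ and $J^*\Theta J=\Theta^x$.
Adding the last identity to its adjoint gives $J^*J=1$.
Hence $V$ is the orthogonal sum of $JV_x$ and the line spanned by a unit eigenvector $\epsilon$ of $U(y_0)$ with eigenvalue $1$.

Inverting \eqref{eq:gauge1} and taking residues, we find $P_i=G(u_i)(P_i^x\oplus0)G(u_i)^*$ for $i\le7$, away from the discriminant.
By Lemma~\ref{lem:differential}, the matrices of one-forms $C=\sum_iP_i\,du_i$ and $C^x=\sum_iP_i^x\,du_i$ extend holomorphically across the discriminant.
They satisfy
\[
C=\sum_{j,k\ge0}G_j(U^x)^{j+k}C^xG_k^*+P_8\,du_8 .
\]
Evaluating at $y_0$, we obtain
\begin{equation}\label{eq:at-boundary}
df(v,v')=\langle J^*v,J^*v'\rangle+(v,\epsilon)(v',\epsilon)\,du_8 .
\end{equation}

At $y_0$, the monodromy preserves $V^0$ and $V^1$.
By uniqueness, $\Psi$ and $\widetilde\Psi$ are block diagonal, and both equal $z^\Theta$ on $V^0$.
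So $J$ is block diagonal, it is the identity on $V^0$, and $\epsilon\in V^1$.
Let $c_\theta$ be the components of $J^*\Theta\epsilon$ in the eigenlines of $V^1\cap V_x$.
If $b_s\in V^1$ is an eigenvector of exponent $s$, then applying $J^*\Theta$ to $b_s=JJ^*b_s+(b_s,\epsilon)\epsilon$ gives
\[
(s-\Theta^x)J^*b_s=(b_s,\epsilon)\sum_\theta c_\theta .
\]
The operator $s-\Theta^x$ is invertible on $V^1\cap V_x$, so $(b_s,\epsilon)\ne0$.
We normalize $b_s$ by $(b_s,\epsilon)=1$, and then $J^*b_s=\bar b_s$.
Since $J^*$ maps $V^1$ onto $V^1\cap V_x$, no $c_\theta$ vanishes.
The three formulas now follow from \eqref{eq:at-boundary}.
\end{proof}

\begin{proposition}\label{prop:last-four}
If $w$ belongs to $E_8(a_3)$, $E_8(a_4)$, $E_8(a_6)$, or $E_8(a_7)$, then $Y_w\cong\C^7$, with the weights listed in Table~\ref{tab:classes}.
\end{proposition}

\begin{proof}
In each case, we give seven translation-invariant functions with the listed weights, which add up to $\sigma(w)$.
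By Corollary~\ref{cor:criterion}, it is enough to show that their differentials span $T_0^*Y_x\oplus\C\,du_8$.
We compute them with Lemma~\ref{lem:boundary} and Corollary~\ref{cor:pairing}.
Recall that a square Cauchy matrix $(1/(s-\theta))_{s,\theta}$ is invertible, and stays invertible if one column is replaced by a column of ones.

We express exponents and weights as integer multiples of a unit, which only rescales the $c_\theta$.
We write $T_k$ for the part of $T_0^*Y_x$ of weight $k$, and $a_\theta$ for a nonzero vector of exponent $\theta$ in $V^0$.

\textbf{Case $E_8(a_3)$.}
Here $x$ is in $E_7(a_2)$ and the unit is $1/12$.
The weights of $Y_x$ are $2,3,4,6,7,8$.
The exponents of $w$ are $1,5,7,11$ on both $V^0$ and $V^1$, and the $c_\theta$ are $c_2,c_6,c_{10}$.
The differentials of $f(a_1,a_1)$, $f(a_1,a_5)$, $f(a_1,a_7)$ span $T_2$, $T_6$, $T_8$.
For $s=1,5$, the differentials
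\[
df(a_1,b_s)=\frac{\langle a_1,c_2\rangle}{s-2}+\frac{\langle a_1,c_6\rangle}{s-6}
\]
span $T_3\oplus T_7$.
Modulo $T_8$, we have $df(b_1,b_s)=du_8-\langle c_2,c_2\rangle/(s-2)$, and for $s=1,5$ these span $T_4\oplus\C\,du_8$.

\textbf{Case $E_8(a_4)$.}
Here $x$ is in $E_7(a_3)$ and the unit is $1/90$.
The weights of $Y_x$ are $18,24,30,36,42,54$.
The exponents of $w$ are $15,75$ on $V^0$ and $5,25,35,55,65,85$ on $V^1$, and the $c_\theta$ are $c_9,c_{27},c_{45},c_{63},c_{81}$.
The differential of $f(a_{15},a_{15})$ spans $T_{30}$, and those of $f(a_{15},b_s)$ for $s=5,25$ span $T_{24}\oplus T_{42}$.
For $\theta=9,27,45$, the lowest nonzero component of $\langle\bar b_5,c_\theta\rangle$ has weight $9+\theta$.
So these three covectors form a basis of $T_{18}\oplus T_{36}\oplus T_{54}$.
Hence the differentials
\[
df(b_5,b_s)=du_8+\sum_{\theta=9,27,45}\frac{\langle\bar b_5,c_\theta\rangle}{s-\theta},\qquad s=5,25,35,55,
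\]
span $T_{18}\oplus T_{36}\oplus T_{54}\oplus\C\,du_8$.

\textbf{Case $E_8(a_6)$.}
Here $x$ is in $E_7(a_3)$ and the unit is $1/30$.
The weights of $Y_x$ are $6,8,10,12,14,18$.
The exponents of $w$ are $3,9,21,27$ on both $V^0$ and $V^1$, and the $c_\theta$ are $c_5,c_{15},c_{25}$.
The differentials of $f(a_3,a_3)$, $f(a_3,a_9)$, $f(a_9,b_3)$ span $T_6$, $T_{12}$, $T_{14}$.
For $s=3,9$, those of $f(a_3,b_s)$ span $T_8\oplus T_{18}$, and those of $f(b_3,b_s)$ span $T_{10}\oplus\C\,du_8$.

\textbf{Case $E_8(a_7)$.}
Here $x$ is in $E_7(a_4)$ and the unit is $1/12$.
The exponents of $w$ are $2,2,10,10$ on $V^0$ and $1,5,7,11$ on $V^1$.
Let $a,a'$ be a basis of the part of $V^0$ of exponent $2$, and let $c=c_2$.
Then $T_0^*Y_x$ is the space of quadratic forms in $a,a',c$.
The functions
\[
f(a,a),\quad f(a,a'),\quad f(a',a'),\quad f(a,b_1),\quad f(a',b_1),\quad f(b_1,b_1),\quad f(b_1,b_5)
\]
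have differentials $a^2$, $aa'$, $a'^2$, $-ac$, $-a'c$, $du_8+c^2$, and $du_8-c^2/3$, which form a basis.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:varieties}]
Theorem~\ref{thm:varieties} is the combination of Propositions~\ref{prop:order-six}, \ref{prop:symmetric}, and~\ref{prop:last-four}.
By Corollary~\ref{cor:smooth-CM}, the intervals of the classes $E_7(a_3)$, $E_7(a_4)$, and $E_8(a_2),\dots,E_8(a_7)$ are homotopy Cohen--Macaulay.
By Theorem~\ref{thm:counterexample}, the interval of $E_8(a_8)$ is not.
For all other quasi-Coxeter elements, $[1,w]$ is EL-shellable by \cite{ABW} and \cite[Theorem~1.1 and Section~5.2]{CPZ}.
\end{proof}

\end{document}
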